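\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[centering,text={14.5cm,22cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fod}{\mathfrak{d}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\epsilon}
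\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}

\begin{document}

\title{Mirrors to cluster varieties via broken lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz and Bousseau proved that the Gross--Siebert mirror of an $\cX$ or $\cA$ cluster variety is a degeneration of its Fock--Goncharov dual, compatibly with theta functions. Their proof rests on the higher dimensional tropical vertex theorem of Arg\"uz and Gross. We give a short proof that does not use this theorem. After placing the cluster variety in a family, we compare the canonical and cluster scattering diagrams directly: their first difference would be detected by a broken line with a single bend, and this contradicts consistency.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

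\section{Introduction}

\subsection{Overview and context}
Fock and Goncharov \cite{FG} attached to a seed two varieties $\cA$ and $\cX$, and predicted that the tropical points of each index a basis of functions on the other. Gross, Hacking, Keel and Kontsevich \cite{GHKK} built such bases, in general formal ones, from a combinatorial \emph{cluster scattering diagram}. Both varieties are log Calabi--Yau, so the mirror construction of Gross and Siebert \cite{GS1,GS2} supplies a second algebra with a basis. It comes from the \emph{canonical scattering diagram}, which counts rational curves. Arg\"uz and Bousseau \cite{AB} proved that the two constructions agree.

Their proof starts from the higher dimensional tropical vertex (HDTV) theorem \cite[Theorem 6.1]{AG}, which computes the canonical diagram of a blow-up of a toric variety by a long analysis of a degeneration. They combine it with the heart of the canonical diagram \cite{A} and with a theorem extending the mirror family. The proof given here needs none of these three results. It uses the general properties of the two constructions being compared, together with elementary convex geometry. No Gromov--Witten invariant has to be computed from its moduli space.

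\subsection{Background}
\label{sec_background}
We treat the two kinds of cluster variety together, through their description as blow-ups \cite{GHK}.

\begin{definition}
\label{def_pair}
Let $M$ be a lattice and $I$ a finite set. Let $v_i\in M$, $i\in I$, be distinct primitive vectors, and let $n_i\in M^*$ be nonzero linear forms such that the matrix $\omega_{ij}=\langle n_j,v_i\rangle$ is skew-symmetric. Let $\Sigma$ be a smooth projective fan in $M_\RR$ such that each $\RR_{\geq0}v_i$ is a ray, no cone contains two of the $v_i$, and each $n_i^\perp$ is a union of cones. In the toric divisor of $v_i$, let $H_i$ be the closure of $\{1+z^{n_i}=0\}$. Let $\pi\colon X\to X_\Sigma$ be the blow-up of the disjoint smooth subvarieties $H_i$, with exceptional divisors $\cE_i$, and let $D$ be the strict transform of the toric boundary. We call $(X,D)$ a \emph{cluster pair}.
\end{definition}

A skew-symmetric seed consists of a lattice $N$, an integral skew-symmetric form $\{\cdot,\cdot\}$, and a basis whose unfrozen members $(e_i)_{i\in I}$ satisfy $\{e_i,\cdot\}\neq0$. The log Calabi--Yau compactifications in \cite[\S4.1]{AB} are the cluster pairs with
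\begin{align}
M&=N^*, & v_i&=\{e_i,\cdot\}, & n_i&=e_i &&\text{for }\cX,\label{eq_X}\\
M&=N, & v_i&=e_i, & n_i&=\{\cdot,e_i\} &&\text{for }\cA.\label{eq_A}
\end{align}
In case \eqref{eq_X}, asking the $v_i$ to be distinct and primitive is exactly the ``$\cX$ assumptions'' of \cite{AB}. In case \eqref{eq_A} there is no condition on the seed.

The mirror algebra of $(X,D)$ has a topological basis $(\vartheta_m)_{m\in M}$ over $\kk[\![NE(X)]\!]$. The coefficient of $t^\beta\vartheta_{m_3}$ in $\vartheta_{m_1}\vartheta_{m_2}$ is a punctured Gromov--Witten invariant $N^\beta_{m_1m_2m_3}$. Put
\[
a(\beta)=(\beta\cdot\cE_i)_{i\in I}\in\ZZ^I,\qquad
N^a_{m_1m_2m_3}=\sum_{a(\beta)=a}N^\beta_{m_1m_2m_3}.
\]
The sum is finite, see \S\ref{sec_canonical}. The \emph{HDTV mirror family} is defined in \cite{AB} by an extension followed by a base change, whose combined effect on structure constants is the substitution $t^\beta\mapsto t^{a(\beta)}$, where $t^a=\prod_i t_i^{a_i}$.\footnote{In case \eqref{eq_A}, $H_i$ can be disconnected. Then \cite{AB} introduces one parameter for each component, and its theorem concerns the locus where all of these equal $t_i$. This gives the same substitution.} It is thus the formal spectrum of the topologically free $\kk[\![\NN^I]\!]$-module on the $\vartheta_m$, with product
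\begin{equation}
\label{eq_product}
\vartheta_{m_1}\vartheta_{m_2}=\sum_{m_3,a}N^a_{m_1m_2m_3}\,t^a\,\vartheta_{m_3}.
\end{equation}
That \eqref{eq_product} defines such an algebra, and in particular contains no negative power of a $t_i$, is part of what we prove.

\subsection{Main results}
Write $\widehat{\cA}_\prin$ and $\widehat{\cX}_\prin$ for the cluster varieties with principal coefficients over $\Spec\kk[\NN^I]$, completed along the fiber over the origin, as in \cite[\S4.1.2]{AB}. We give a new proof of the following result, which is \cite[Theorems 5.17 and 5.19]{AB}.

\begin{introthm}[Arg\"uz--Bousseau]
\label{thm_A}
Let $(X,D)$ be any log Calabi--Yau compactification \eqref{eq_X} of $\cX$ (resp.\ \eqref{eq_A} of $\cA$). There is a unique isomorphism over $\Spf\kk[\![\NN^I]\!]$ between its HDTV mirror family and $\widehat{\cA}_\prin$ (resp.\ $\widehat{\cX}_\prin$) that identifies each $\vartheta_m$ with the cluster theta function indexed by $m$.
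\end{introthm}

Both cases follow from one formula. Let $\nu\colon M\to\ZZ^I$ be the map with coordinates $n_i$, and let $\alpha(\mu_1,\mu_2;a)$ be the structure constants of the cluster theta functions for the matrix $\omega$, recalled in \S\ref{sec_cluster}.

\begin{introthm}
\label{thm_B}
For every cluster pair, $N^a_{m_1m_2m_3}=\alpha(\nu m_1,\nu m_2;a)$ if $a\in\NN^I$ and $m_3=m_1+m_2+\sum_i a_iv_i$. Otherwise $N^a_{m_1m_2m_3}=0$.
\end{introthm}

We first prove this for pairs in a convenient position, which we call separated. In \S\ref{sec_separated} we draw both diagrams in $M_\RR$ and show, from the balancing condition, that their walls have nonnegative order for a common local order function. In \S\ref{sec_comparison} we use consistency in a single form: the coefficient of $z^{m'}$ in a theta function cannot jump across a hyperplane containing $m'$. Applied to broken lines with one bend, this first yields the initial functions $1+t_iz^{v_i}$, and then excludes a difference of least order between the diagrams. In \S\ref{sec_mirrors} we observe that every cluster pair is a fiber of a separated one.

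\subsection{Related work}
The closest earlier work is \cite{AB,AG}, which in turn generalizes \cite{GPS}. The later paper \cite{AB2} also obtains its comparison of diagrams from \cite{AG}. We owe two ideas to \cite{AG}: that the singularities of the affine structure should be pulled apart in a family, and that consistency near a singularity constrains the initial wall. Here the total space of the family is again a cluster pair, and only a smooth fiber is used. Our Lemma \ref{lem_order} is related to \cite[Theorem 2.40]{AG}. The absence of jumps goes back to Carl, Pumperla and Siebert \cite{CPS}. Following a wall backwards to its source is the attractor flow argument of Kontsevich and Soibelman \cite{KS}, and the hyperplane condition in Lemma \ref{lem_walls} is the usual conservation law for that flow.

Keel and Yu \cite{KY} compared their non-archimedean mirror with \cite{GHKK} when $X\setminus D$ is affine, and Johnston \cite{J} compared it with the Gross--Siebert mirror. Fei \cite{F} treats the Keel--Yu mirrors of Laurent phenomenon algebras, again in the affine case. Mandel \cite{M} expressed traces of products of cluster theta functions as descendant log Gromov--Witten invariants, using degeneration and tropical correspondence. We do not use these results.

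The papers \cite{AG,AB} also contain theorems on blow-ups along arbitrary hypersurfaces of the toric boundary. We do not reprove those, since our argument uses the skew-symmetry of $\omega$.

\medskip
\emph{Conventions:} The field $\kk$ is algebraically closed, of characteristic zero. A point of a rational linear subspace is \emph{general} in it if it lies in no smaller rational subspace. A \emph{piecewise constant} function is one defined at general points and constant on the chambers of a finite rational hyperplane arrangement. We write $(\eps_i)$ for the standard basis of $\ZZ^I$, and for $a\in\ZZ^I$ we put
\[
v(a)=\sum_ia_iv_i,\qquad n(a)=\sum_ia_in_i,\qquad y^a=t^az^{v(a)},\qquad y_i=y^{\eps_i}.
\]
Thus $\langle n(a),v(b)\rangle=-\langle n(b),v(a)\rangle$.

\section{Canonical and cluster scattering diagrams}

In this section we fix notation and state the results we take from the literature.

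\subsection{Divisors on cluster pairs}
Let $(X,D)$ be a cluster pair of dimension $r$. The strata $D_\sigma$ of $D$ are indexed by the cones of $\Sigma$, and its components $D_w$ by the primitive ray generators $w$. For a function $\psi$ on $M_\RR$ that is linear on each cone, put
\[
D_\psi=\sum_w\psi(w)D_w,\qquad L_\psi=D_\psi+\sum_i\psi(v_i)\cE_i,\qquad \psi[a]=\sum_ia_i\psi(v_i),
\]
so that
\begin{equation}
\label{eq_L}
\beta\cdot L_\psi=\beta\cdot D_\psi+\psi[a(\beta)].
\end{equation}
The divisor $L_\psi$ is the pullback of the toric divisor defined by $\psi$. In particular it is numerically trivial when $\psi$ is linear.

Fix an integral strictly convex $\phi$, scaled so that $L_\phi-\sum_i\cE_i$ is ample. The \emph{degree} of a curve class is taken with respect to this divisor. For a maximal cone $\sigma$, let $\psi_\sigma$ be $\phi$ minus the linear function that agrees with it on $\sigma$. Then $\psi_\sigma\geq0$, with zero set $\sigma$. An effective class $\beta$ has $\beta\cdot L_\phi\geq0$. In case of equality it is a sum of fibers of $\pi$, so
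\begin{equation}
\label{eq_contracted}
\beta\in NE(X),\ \ \beta\cdot L_\phi=0\quad\Longrightarrow\quad a(\beta)\in-\NN^I.
\end{equation}

Following \cite{AG}, the \emph{widget} $W_i$ is the union of the cones of $\Sigma$ that contain $v_i$ and lie in $n_i^\perp$. The character $z^{n_i}$ is a morphism $X_\Sigma\to\PP^1$, equal to $0$ or $\infty$ on the divisor of any ray outside $n_i^\perp$. Therefore
\begin{equation}
\label{eq_widget}
D_\sigma\cap\cE_i\neq\emptyset\quad\Longrightarrow\quad\sigma\subset W_i.
\end{equation}

\subsection{The canonical scattering diagram}
\label{sec_canonical}
As a cone complex, the tropicalization of $(X,D)$ is $(M_\RR,\Sigma)$. Its affine structure is the usual one inside maximal cones. If $\sigma_\pm=\rho+\RR_{\geq0}w_\pm$ are adjacent maximal cones, parallel transport from $\sigma_+$ to $\sigma_-$ fixes the vectors tangent to $\rho$ and sends
\begin{equation}
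\label{eq_transport}
w_+\longmapsto-w_--\sum_{w\in\rho}(D_w\cdot D_\rho)\,w.
\end{equation}

\subsubsection{Walls}
The canonical diagram \cite[\S3.2]{GS2} consists of walls
\[(\fod,\exp(c\,t^\beta z^{-u})),\qquad c\neq0,\quad \beta\in NE(X)\setminus\{0\},\]
finitely many of each degree. Each wall comes from a tree $G$ with one leg and an $(r-2)$-dimensional cone of tropical maps $h\colon G\to M_\RR$ of a fixed type. Every vertex $V$ maps to a fixed cone $\sigma_V\in\Sigma$. Every edge or leg $e$ maps to a fixed cone of $\Sigma$, with a fixed integral direction $u_e$. The leg has direction $u$ and sweeps out the closed $(r-1)$-dimensional cone $\fod$.

Since $c\neq0$, there is a punctured map marked by this type. Hence $\beta=\sum_V\beta_V$, where $\beta_V$ is an effective class, possibly zero, supported in $D_{\sigma_V}$. These classes satisfy the balancing condition \cite[\S2.2]{ACGS}, \cite[\S1.3]{GS1}:
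\begin{equation}
\label{eq_balancing}
\beta_V\cdot D_\psi=\sum_{e\ni V}d\psi(u_e).
\end{equation}
Here $u_e$ points away from $V$, and $d\psi$ is taken on the cone of $e$.

\subsubsection{Consistency}
\label{sec_consistency}
A \emph{broken line} with asymptotic direction $m\in M\setminus\{0\}$ is a piecewise straight path from infinity to a general point $p$. Each segment carries a monomial $c\,t^\beta z^{m'}$ and has velocity $-m'$, and the first monomial is $z^m$. On crossing a wall or a codimension one cone at a point $q$, the monomial is transported and multiplied by a term of $(t^\kappa f)^{|\langle n,m'\rangle|}$. Here $n$ is a primitive normal vector, $f$ is the product of the wall functions at $q$, and $\kappa$ is $[D_\rho]$ if $q$ lies in a codimension one cone $\rho$ and is $0$ otherwise. Let $\vartheta_m(p)$ be the sum of the final monomials.

By \cite[Theorem B]{GS2} and \cite[Theorem 3.12]{GHS}, up to any given degree $\vartheta_m(p)$ is piecewise constant, and its values in adjacent chambers are related as follows. Inside a maximal cone they differ by the automorphism $z^{m'}\mapsto f^{\langle n,m'\rangle}z^{m'}$. Across $\rho$ they are the two expansions of one element of
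\[\kk[NE(X)][M\cap\RR\rho][Z_+,Z_-]/(Z_+Z_--t^\kappa f),\]
where $Z_\pm$ are monomials with opposite exponents transverse to $\rho$. In both cases:
\begin{equation}
\label{eq_nojump}
\text{\emph{terms with exponent tangent to the common facet do not change.}}
\end{equation}

\subsubsection{Structure constants}
\label{sec_constants}
By \cite[Theorem C]{GS2} and \cite[Theorem 3.24]{GHS}, for $m_1,m_2\neq0$ the invariant $N^\beta_{m_1m_2m_3}$ is the coefficient of $t^\beta z^{m_3}$ in $\vartheta_{m_1}(p)\vartheta_{m_2}(p)$, for general $p$ sufficiently close to $m_3$. The element $\vartheta_0$ is the unit. The invariant is defined in \cite[\S3]{GS1} using genus zero punctured maps with contact orders $m_1,m_2,-m_3$. The class of any such map satisfies
\begin{equation}
\label{eq_contact}
\beta\cdot D_\psi=\psi(m_1)+\psi(m_2)-\psi(m_3).
\end{equation}
So the $m_j$ and $a(\beta)$ determine the degree of $\beta$, and the sum defining $N^a_{m_1m_2m_3}$ is finite.

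\subsection{The cluster scattering diagram}
\label{sec_cluster}
Suppose that $\nu\colon M\to\ZZ^I$ is surjective. The cluster diagram is the consistent diagram in $M_\RR$ formed by the \emph{initial walls} $(n_i^\perp,1+y_i)$ and further walls
\begin{equation}
\label{eq_clwalls}
(\fod,\exp(c\,y^a)),\qquad a\in\NN^I,\quad\fod\subset n(a)^\perp,\quad v(a)\notin\fod,
\end{equation}
finitely many for each $a$ \cite[\S\S1.1--1.2, Theorems 1.12 and 1.21]{GHKK}. In \eqref{eq_clwalls}, $a$ is never a multiple of an $\eps_i$, because a single initial wall is already consistent. The diagram is built from a Lie algebra that depends only on $\omega$, and its walls are preimages under $\nu$ of cones in $\RR^I$ that depend only on $\omega$. The diagram of $\cA_\prin$ is the case $M=N^*\oplus N$, $v_i=(\{e_i,\cdot\},e_i)$, $n_i=(e_i,0)$.

Broken lines are defined as above, using the linear structure of $M_\RR$ and $\kappa=0$. A broken line is determined by its asymptotic direction, its endpoint and its image under $\nu$. So $z^{-m}\vartheta^\cl_m(p)$ is a power series in the $y_i$ that depends only on $\omega$, $\nu m$ and $\nu p$, and the following results for $\cA_\prin$ hold for every $M$. The series $\vartheta_m^\cl(p)$ transform by wall-crossing \cite[Theorem 3.5]{GHKK}, so they satisfy \eqref{eq_nojump}. Write $\vartheta^\cl_m(p)=z^mF_{\nu m}(y)$ for $\nu p$ in the positive orthant, with $F_0=1$. Let $\alpha(\nu m_1,\nu m_2;a)$ be the coefficient of $z^{m_1+m_2}y^a$ in $\vartheta^\cl_{m_1}(p)\vartheta^\cl_{m_2}(p)$, for general $p$ sufficiently close to $m_1+m_2+v(a)$. Then \cite[Proposition 6.4]{GHKK} gives
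\begin{equation}
\label{eq_F}
F_{\mu_1}F_{\mu_2}=\sum_{a\in\NN^I}\alpha(\mu_1,\mu_2;a)\,y^aF_{\mu_1+\mu_2+a\omega},
\end{equation}
where $a\omega=\nu(v(a))$.

For an arbitrary cluster pair, with $\nu$ surjective or not, put
\begin{equation}
\label{eq_thetaC}
\vartheta^C_m=z^mF_{\nu m}(y)\in\kk[M][\![\NN^I]\!].
\end{equation}
These are the cluster theta functions of Theorem \ref{thm_A}, written in the chart of the initial seed. In case \eqref{eq_X} they are the theta functions of $\cA_\prin$ with indices $(m,0)$. In case \eqref{eq_A} they are the torus invariant ones, with indices $(\{m,\cdot\},m)$ and with the coefficients $t_i$ inserted, which is how theta functions on $\cX_\prin$ are obtained in \cite[\S5.3.2]{AB}, following \cite[Construction 7.11]{GHKK}.

\section{Separated pairs and their scattering diagrams}
\label{sec_separated}

In this section we put the two diagrams on the same footing, under the following assumption. It remains in force until the end of \S\ref{sec_comparison}.

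\begin{definition}
A cluster pair is \emph{separated} if $\nu\colon M\to\ZZ^I$ is surjective and $W_i\cap W_j$ has codimension at least three in $M_\RR$ whenever $i\neq j$. A point of $M_\RR$ is \emph{simple} if it lies in at most one widget.
\end{definition}

In particular the $n_i$ are primitive and linearly independent, and the $H_i$ are connected. If an affine line of rational direction lies in no rational linear subspace of codimension two, then it meets none of codimension three, so all its points are simple.

\subsection{Walls and their orders}

\begin{lemma}
\label{lem_walls}
Let $(\fod,\exp(c\,t^\beta z^{-u}))$ be a canonical wall and $a=a(\beta)$. Then
\[u=-v(a),\qquad\fod\subset n(a)^\perp,\qquad v(a)\notin\fod,\]
and $\beta\cdot L_\phi=\psi_\sigma[a]$ for every maximal cone $\sigma\supset\fod$.
\end{lemma}

\begin{proof}
Put $a_V=a(\beta_V)$. For linear $\psi$, equations \eqref{eq_L} and \eqref{eq_balancing} give $\sum_{e\ni V}u_e=-v(a_V)$. Orient $G$ towards its leg. Then an edge or leg $e$ has direction $-v(a_e)$, where $a_e$ is the sum of the $a_V$ over the vertices preceding $e$. In particular $u=-v(a)$.

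We claim that $n(a_e)$ vanishes on $h(e)$. Let $V$ be the initial vertex of $e$. The form $n(a_V)$ vanishes at $h(V)$ by \eqref{eq_widget}, and by induction so does $n(a_{e'})$ for each edge $e'$ entering $V$. Their sum is $n(a_e)$, and $\langle n(a_e),v(a_e)\rangle=0$, so the claim follows. For the leg it says that $\fod\subset n(a)^\perp$.

The positions of the vertex of the leg span a subspace $T$ of dimension at most $r-2$, and $\fod\subset T+\RR_{\geq0}u$. Since $\dim\fod=r-1$, we have $u\notin T$, and hence $-u\notin\fod$. Finally, summing \eqref{eq_balancing} over all vertices gives $\beta\cdot D_{\psi_\sigma}=0$, and the last assertion follows from \eqref{eq_L}.
\end{proof}

After the substitution $t^\beta\mapsto t^{a(\beta)}$, a canonical wall therefore has the form $(\fod,\exp(c\,y^a))$. We call $a\neq0$ its \emph{exponent}. Expanding $\log(1+y_i)$ splits the initial cluster walls into walls of this form too. In either diagram only finitely many walls have a given exponent.

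For a simple point $x$, let $\tau_x$ be the smallest cone of $\Sigma$ that contains $x$ and, if $x\in W_i$, also contains $v_i$. In that case $\tau_x\subset n_i^\perp$. Let $\psi_x$ be the average of the $\psi_\sigma$ over the maximal cones $\sigma\supset\tau_x$. It is nonnegative with zero set $\tau_x$, and $\phi-\psi_x$ is linear. Define the \emph{order} of $a\in\ZZ^I$ at $x$ by
\[\ord_xa=\psi_x[a].\]
Orders are rational numbers with bounded denominators. If $x$ and $x'=x+s\,v(a)$ are simple, with $s>0$, then evaluating the linear function $\psi_x-\psi_{x'}$ on $x'-x$ gives
\begin{equation}
\label{eq_monotone}
s\,(\ord_xa-\ord_{x'}a)=\psi_x(x')+\psi_{x'}(x)\geq0.
\end{equation}
The inequality is strict if $x'\notin\tau_x$.

\begin{lemma}
\label{lem_order}
Let $x$ be a simple point on a wall of exponent $a$ in either diagram. Then $\ord_xa>0$, unless $x\in W_i$ and $a\in\ZZ\eps_i$ for some $i$, in which case $\ord_xa=0$.
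\end{lemma}

\begin{proof}
It suffices to show that $\ord_xa\geq0$, with equality only if $a$ is supported on $I_x=\{i\mid v_i\in\tau_x\}$. Indeed, $I_x$ has at most one element $i$. If $a\in\ZZ\eps_i$, then $x$ lies in $n_i^\perp$ and shares a cone with $v_i$, so $x\in W_i$.

For a cluster wall the assertion is clear, since $a\in\NN^I$. For a canonical wall, choose a tropical map $h$ whose leg passes through $x$. Let $\beta'$ be the sum of the $\beta_V$ over the vertices with $h(V)\neq x$, and put $a'=a(\beta')$. By \eqref{eq_widget}, $a-a'$ is supported on $\{i\mid x\in W_i\}\subset I_x$, so $\ord_xa=\ord_xa'$.

Sum \eqref{eq_balancing} over these vertices, with $\psi=\psi_x$. The terms that do not cancel come from edges, or the leg, running from a point other than $x$ to $x$. They are at most zero, because $\psi_x\geq0$ and $\psi_x(x)=0$. So $\beta'\cdot D_{\psi_x}\leq0$, and \eqref{eq_L} gives
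\[\ord_xa'\geq\beta'\cdot L_\phi\geq0.\]
If $\ord_xa'=0$, then $a'\in-\NN^I$ by \eqref{eq_contracted}, and $\sum_ia_i'\psi_x(v_i)=0$ forces $a'$ to be supported on $I_x$.
\end{proof}

Let $q$ be a general point of a hyperplane $n(b)^\perp$, with $b\in\ZZ^I$ primitive. The walls through $q$ have exponents in $\ZZ b$. Let $f_q^\cl$ be the product of the functions of the cluster walls through $q$. Let $f_q^\can$ be the same product for the canonical walls, \emph{multiplied by $y_i$ if $q\in W_i$}. By Lemma \ref{lem_order}, we can choose the sign of $b$ so that
\begin{equation}
\label{eq_outside}
f_q^\can,\ f_q^\cl\in1+y^b\kk[\![y^b]\!]\qquad\text{if $q$ lies in no widget,}
\end{equation}
with $b=\eps_i$ when $q\in n_i^\perp$. A canonical wall through a general point of $W_i$ has $\beta\cdot L_\phi=0$ by Lemma \ref{lem_walls}. So \eqref{eq_contracted} gives
\begin{equation}
\label{eq_inside}
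f_q^\can\in y_i+\kk[\![y_i^{-1}]\!]\qquad\text{if }q\in W_i.
\end{equation}
Each coefficient of $f_q^\can$ or $f_q^\cl$ is a piecewise constant function of $q$.

\subsection{Broken lines}
The extra factor $y_i$ accounts for the difference between the two affine structures.

\begin{lemma}
\label{lem_flat}
The substitution $t^\beta\mapsto t^{a(\beta)}$ identifies canonical broken lines with the broken lines defined by the linear structure of $M_\RR$, the functions $f_q^\can$, and $\kappa=0$. If such a line has asymptotic direction $m$, and its monomial in a maximal cone $\sigma$ has class $\beta$ with $a(\beta)=a$, then this monomial becomes a multiple of $z^my^a$, and
\begin{equation}
\label{eq_degree}
\beta\cdot L_\phi=\psi_\sigma(m)+\psi_\sigma[a].
\end{equation}
\end{lemma}

\begin{proof}
To a monomial $t^\beta z^{m'}$ in $\sigma$ attach the number $\beta\cdot D_\psi+d\psi|_\sigma(m')$. It is zero for the monomial of a wall, by \eqref{eq_balancing}. It is preserved by transport across $\rho$ combined with multiplication by the required power of $t^{[D_\rho]}$: this is clear for exponents tangent to $\rho$, and follows from \eqref{eq_transport} for $w_+$. So it equals $\psi(m)$ along the whole line, that is,
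\[\beta\cdot L_\psi=\psi(m)-d\psi|_\sigma(m')+\psi[a].\]
Taking $\psi$ linear gives $m'=m+v(a)$, and taking $\psi=\psi_\sigma$ gives \eqref{eq_degree}. The $L_\psi$ and $\cE_i$ span the Picard group, so $m$, $a$ and $\sigma$ determine $\beta$, and the substitution merges no terms.

The same computation with $\psi$ linear shows that transport across $\rho$, combined with $t^{[D_\rho]}$, acts as the wall function $y^{a(D_\rho)}$. If $\rho$ lies in no widget, then $a(D_\rho)=0$. If $\rho\subset W_i$, then $v_i\in\rho$, the divisor $\cE_i$ cuts out $H_i$ on $D_{v_i}$, and $z^{n_i}$ is a coordinate on $D_\rho\simeq\PP^1$. So $a(D_\rho)=\eps_i$.
\end{proof}

From now on all broken lines are drawn in the vector space $M_\RR$. A broken line has a \emph{bend of exponent} $b\neq0$ where its monomial is multiplied by a multiple of $y^b$. Such a bend lies on $n(b)^\perp$. For $*\in\{\can,\cl\}$, let $\theta^*_{m,a}(p)$ be the sum of the coefficients $c$ of the broken lines with asymptotic direction $m$, endpoint $p$ and final monomial $c\,z^my^a$. We say that these lines \emph{contribute} to $\theta^*_{m,a}(p)$. In the canonical case their degree is bounded by \eqref{eq_degree}. So in both cases $\theta^*_{m,a}$ is a piecewise constant function to which \eqref{eq_nojump} applies.

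\begin{lemma}
\label{lem_nojump}
Let $\theta$ be a linear combination of $\theta^\can_{m,a}$ and $\theta^\cl_{m,a}$, and put $m'=m+v(a)$. Let $U\subset M_\RR$ be open and convex, and let $g$ be a piecewise constant function on a rational hyperplane $P$ not containing $m'$. Suppose that
\[\theta(q-sm')=g(q)\]
whenever $q\in P\cap U$, $s>0$, and $q-sm'$ is a general point of $M_\RR$ lying in $U$. Then $g$ is constant on $P\cap U$.
\end{lemma}

\begin{proof}
If $g$ jumped in $U$ across a hyperplane $J\subset P$, then $\theta$ would jump across an open subset of $J+\RR m'$. This contradicts \eqref{eq_nojump}.
\end{proof}

We can confine broken lines near a chosen point $x$ by taking $m$ large in the direction of $x$.

\begin{lemma}
\label{lem_local}
Fix a simple point $x$, a rational subspace $J\ni x$, and elements $m_0\in M\setminus J$ and $a\in\ZZ^I$. There is a finite set $A\subset\ZZ^I$ such that, for every sufficiently small open convex cone $U\ni x$, some $m\in m_0+(J\cap M)$ has the following property. Every broken line contributing to $\theta^\can_{m,a}(p)$ or $\theta^\cl_{m,a}(p)$ with $p\in U$ lies in $U$. The exponents $b$ of its bends lie in $A$, and satisfy $\ord_xb>0$ unless $x\in W_i$ and $b\in\ZZ\eps_i$.
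\end{lemma}

\begin{proof}
For each $K>0$ choose $m\in m_0+(J\cap M)$ at distance from $Kx$ bounded independently of $K$. For a maximal cone $\sigma\ni x$ we have $\psi_\sigma(Kx)=0$, so $\psi_\sigma(m)$ is bounded. By \eqref{eq_degree}, the contributing canonical lines that end in such a cone have degree bounded independently of $K$. Their classes are thus sums of boundedly many classes $[D_\rho]$ and classes of walls from a fixed finite set. The contributing cluster lines likewise use boundedly many walls from a fixed finite set, since all their exponents lie in $\NN^I$. So there is a finite set $A$, independent of $K$, containing the exponents of all these bends and their partial sums.

Take $U$ so small that every cone of $\Sigma$, and each of these finitely many walls, contains $x$ if it meets $U$. For large $K$ we have $m+v(b)\in U$ for all $b\in A\cup\{0\}$. Every point of a contributing line is $p$ plus a nonnegative combination of these vectors, so it lies in $U$. The line therefore bends only on walls and widgets through $x$, and Lemma \ref{lem_order} gives the last assertion.
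\end{proof}

\section{Comparison of the two scattering diagrams}
\label{sec_comparison}

We now show that $f_q^\can=f_q^\cl$ for a separated pair, first near the widgets and then everywhere.

\subsection{The initial walls}

\begin{lemma}
\label{lem_initial}
At a general point $q$ of $W_i$ we have $f_q^\can=1+y_i$. Moreover, each coefficient of $f^\can_q$ is constant for $q\in n_i^\perp$ near any simple point of $W_i$.
\end{lemma}

\begin{proof}
For $l\in\ZZ$, let $g_l(q)$ be the coefficient of $y_i^l$ in $f_q^\can$. Let $x\in W_i$ be simple. Apply Lemma \ref{lem_local} with $J=n_i^\perp$, $\langle n_i,m_0\rangle=1$ and $a=l\eps_i$. Since $\ord_xa=0$, every bend of a contributing line has exponent in $\ZZ\eps_i$. Such a line crosses $n_i^\perp$ at most once and bends nowhere else. Hence
\[\theta^\can_{m,a}(q-s(m+lv_i))=g_l(q)\]
for $s>0$, whenever $q$ and the endpoint lie in $U$. By Lemma \ref{lem_nojump}, $g_l$ is constant near $x$.

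Now start at a general point $q$ of $W_i$ and move in the direction $-v_i$. We meet only simple points, and we eventually leave $W_i$, because this closed cone does not contain $-v_i$. So $g_l(q)=g_l(q')$ for some general $q'\in n_i^\perp\setminus W_i$. By \eqref{eq_outside}, $g_0(q)=1$ and $g_l(q)=0$ for $l<0$. By \eqref{eq_inside}, $g_1(q)=1$ and $g_l(q)=0$ for $l>1$.
\end{proof}

\subsection{The remaining walls}

\begin{theorem}
\label{thm_comparison}
For a separated pair, $f_q^\can=f_q^\cl$ at every general point $q$ of every hyperplane $n(a)^\perp$.
\end{theorem}

\begin{proof}
The constant terms agree, by \eqref{eq_outside} and Lemma \ref{lem_initial}. For $a\neq0$ and $q\in n(a)^\perp$, let $\delta_a(q)$ be the coefficient of $y^a$ in $f_q^\can-f_q^\cl$. Let $S_a$ be the closure of the set where $\delta_a\neq0$. It is a finite union of rational cones of codimension one.

By Lemma \ref{lem_initial} and \eqref{eq_outside}, $S_a$ is covered by finitely many walls whose exponents are positive multiples of $a$. Also $S_{l\eps_i}$ contains no simple point of $W_i$, and in particular does not contain $v_i$. Together with \eqref{eq_clwalls} and Lemmas \ref{lem_walls} and \ref{lem_order}, this shows that
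\begin{equation}
\label{eq_S}
v(a)\notin S_a,\qquad\ord_xa>0\ \text{ for every simple }x\in S_a.
\end{equation}
Suppose that some $S_a$ is nonempty.

\smallskip
\emph{Step 1: a difference of least order.}
Call $(a,x)$ \emph{admissible} if $x\in S_a$ and the line $x+\RR v(a)$ lies in no rational subspace of codimension two. All points of this line are then simple. General points of $S_a$ give admissible pairs, so we can choose an admissible pair for which $k=\ord_xa>0$ is minimal.

The closed cone $S_a$ does not contain $v(a)$, so the ray $x+\RR_{\geq0}v(a)$ has a last point in $S_a$. By \eqref{eq_monotone} we may replace $x$ by this point. Now $x$ lies on the boundary of $S_a$ in $n(a)^\perp$. It is therefore a general point of a rational subspace $J\subset n(a)^\perp$ of codimension two in $M_\RR$, and $v(a)\notin J$.

\smallskip
\emph{Step 2: the other differences near $x$.}
Suppose that $x\in S_b$. Then $J\subset n(b)^\perp$, and near $x$ the set $S_b$ consists of one or both of the halves into which $J$ divides $n(b)^\perp$. We claim that $v(b)\notin J$. This is clear if $b$ is proportional to $a$. Otherwise $J=n(a)^\perp\cap n(b)^\perp$, so $v(a)\notin J$ gives $\langle n(b),v(a)\rangle\neq0$, and then $\langle n(a),v(b)\rangle\neq0$ by skew-symmetry. Thus $(b,x)$ is admissible, and
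\begin{equation}
\label{eq_min}
x\in S_b\quad\Longrightarrow\quad\ord_xb\geq k.
\end{equation}

Suppose moreover that $x\in W_i$ and $\ord_xb=k$. Then $b\notin\ZZ\eps_i$, so $J=n(b)^\perp\cap n_i^\perp$ and $\langle n_i,v(b)\rangle\neq0$. For $s>0$ the point $x+s\,v(b)$ lies outside $\tau_x\subset n_i^\perp$. By \eqref{eq_monotone} the order of $b$ there is less than $k$, so this point is not in $S_b$. Hence
\begin{equation}
\label{eq_half}
x\in W_i,\ \ \ord_xb=k\quad\Longrightarrow\quad S_b\subset J-\RR_{\geq0}v(b)\ \text{ near }x.
\end{equation}

\smallskip
\emph{Step 3: detection by a broken line.}
Choose $m_0\in M\setminus n(a)^\perp$. If $x\in W_i$, take $m_0=v_i$, which is allowed because $\langle n_i,v(a)\rangle\neq0$ by Step 2. Apply Lemma \ref{lem_local} to $x,J,m_0,a$. Enlarge $A$ so that it contains $a$ and, with each $b$, all lattice points between $0$ and $b$. Take $U$ so small that it meets only the widgets and the sets $S_b$, $b\in A\setminus\{0\}$, that contain $x$, and so that \eqref{eq_half} holds throughout $U$ for these $b$.

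For $p\in U$ we compute $\theta^\can_{m,a}(p)-\theta^\cl_{m,a}(p)$ one path at a time. Consider a path, with the exponents of its bends, that contributes to at least one of the two sums. Its coefficient in either sum is a product over its bends. The factor of a bend of exponent $b$ at $q$ is the coefficient of $y^b$ in $(f^*_q)^\ell$, where $\ell>0$ depends only on the path. The orders $\ord_xb$ of the bends are nonnegative and add up to $k$.

If $\ord_xb<k$, the two factors are equal. This follows from Lemma \ref{lem_initial} if $q$ lies in a widget, and from \eqref{eq_outside} and \eqref{eq_min} otherwise. If $\ord_xb=k$, then $q$ lies in no widget and the coefficients of $f_q^\can$ and $f_q^\cl$ below $y^b$ agree, so the two factors differ by $\ell\,\delta_b(q)$. Thus the path contributes equally to both sums, unless it has a bend of order $k$ at a point $q\in S_b$ and all its other bends have order zero.

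Such a path has in fact no other bend. A bend of order zero requires $x\in W_i$, and lies on $n_i^\perp$. But then $m\in n_i^\perp$, so the path runs parallel to $n_i^\perp$ until it reaches $q$. By \eqref{eq_half}, $\langle n_i,q\rangle$ has the sign of $-\langle n_i,v(b)\rangle$, which is the value of $n_i$ on the velocity after $q$. So the path then moves away from $n_i^\perp$, and never crosses it.

Only paths with a single bend, of exponent $a$, remain. With $m'=m+v(a)$, we obtain
\[
\theta^\can_{m,a}(q-sm')-\theta^\cl_{m,a}(q-sm')=\ell\,\delta_a(q)
\]
for $q\in n(a)^\perp\cap U$ and $s>0$, whenever the endpoint is general and lies in $U$. Here $\ell>0$ is the lattice distance from $m$ to $n(a)^\perp$. By Lemma \ref{lem_nojump}, $\delta_a$ is constant near $x$. This is impossible, since $x$ lies on the boundary of $S_a$.
\end{proof}

\section{Mirrors and Fock--Goncharov duals}
\label{sec_mirrors}

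In this section $(X,D)$ is an arbitrary cluster pair. We reduce to the separated case in \S\ref{sec_reduction} and deduce the main theorems in \S\ref{sec_proofs}.

\subsection{Reduction to separated pairs}
\label{sec_reduction}
We let the coefficients in the equations of the $H_i$ vary. Put $\widetilde M=M\oplus\ZZ^I$, keep the vectors $v_i\in M$, and define $\tilde n_i(m,c)=\langle n_i,m\rangle+c_i$. The matrix $\omega$ is unchanged, and the map $\tilde\nu\colon\widetilde M\to\ZZ^I$ is surjective and extends $\nu$.

\begin{lemma}
\label{lem_family}
These data admit a separated cluster pair $(\widetilde X,\widetilde D)$ whose fan contains $\Sigma$ as a subfan. It has a morphism $\lambda\colon\widetilde X\to(\PP^1)^I$, which is a smooth family of normal crossing pairs over the torus, with fiber $(X,D)$ over $1$. The divisor $\widetilde\cE_i$ restricts to $\cE_i$.
\end{lemma}

\begin{proof}
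Cut the fan of $X_\Sigma\times(\PP^1)^I$ by the hyperplanes $\tilde n_i^\perp$. The result is projective, and it contains $\Sigma$ because each $n_i^\perp$ is a union of cones of $\Sigma$. Make it smooth by star subdivisions that keep all smooth cones \cite[Theorem 11.1.9]{CLS}. Then list the two-dimensional cones generated by some $v_i$ and a ray generator $w\notin M$, and subdivide each in turn at $v_i+w$. The resulting fan $\widetilde\Sigma$ contains $\Sigma$ and satisfies Definition \ref{def_pair}.

No old ray outside $M_\RR$ now shares a cone with any $v_i$. The new ray through $v_i+w$ shares no cone with $v_j$ for $j\neq i$, since $v_i$ and $v_j$ share none. So for $i\neq j$ all rays of $\widetilde W_i\cap\widetilde W_j$ lie in $M_\RR$. This intersection is then contained in the hyperplane $n_i^\perp$ of $M_\RR$, which has codimension $|I|+1\geq3$ in $\widetilde M_\RR$.

Over the torus with coordinates $s_i$, the variety $X_{\widetilde\Sigma}$ is the trivial family with fiber $X_\Sigma$. The centers of the blow-up have equations $1+s_iz^{n_i}=0$. They are smooth over the torus and fiberwise transverse to the strata of their toric divisors, which gives the remaining assertions.
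\end{proof}

\begin{lemma}
\label{lem_fiber}
For $m_1,m_2,m_3\in M$ and $a\in\ZZ^I$, the pairs $(X,D)$ and $(\widetilde X,\widetilde D)$ have the same invariant $N^a_{m_1m_2m_3}$.
\end{lemma}

\begin{proof}
We recall the definition from \cite[\S3]{GS1}. Choose any point $\zeta$ in the open stratum corresponding to the smallest cone containing $m_3$. The invariant $N^\beta_{m_1m_2m_3}$ is the virtual degree of a moduli space of genus zero punctured maps $f\colon C\to X$ whose third point $x_\out$ is constrained, logarithmically, to $\zeta$. The virtual class is the virtual pullback of the fundamental class of the corresponding space of maps to the Artin fan of $X$. The relative obstruction theory is dual to $R\Gamma(C,f^*\Theta_X(-x_\out))$, where $\Theta_X$ is the logarithmic tangent bundle.

Use the same point $\zeta\in X$ for both pairs. For $\psi(m,c)=\sum_i|c_i|$, the divisor $\widetilde D_\psi$ is the pullback by $\lambda$ of an ample divisor. So \eqref{eq_contact} shows that $\lambda$ contracts every curve in the moduli spaces for $\widetilde X$. For a family of such curves, $\lambda\circ f$ therefore factors through the base of the family, and restriction to the section $x_\out$ shows that it is the constant map $1$. Hence $f$ factors through the strict closed embedding $X\subset\widetilde X$. The moduli space for $\widetilde X$ and a class $\tilde\beta$ is thus the disjoint union of the moduli spaces for $X$ and the classes $\beta$ mapping to $\tilde\beta$. For these classes $a(\beta)=a(\tilde\beta)$.

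The Artin fan of $X$ is open in that of $\widetilde X$, since $\Sigma$ is a subfan of $\widetilde\Sigma$. The cokernel of $\Theta_X\to\Theta_{\widetilde X}|_X$ is a trivial bundle, and $R\Gamma(C,\mathcal O_C(-x_\out))=0$ in genus zero. So the two obstruction theories agree, and so do the virtual classes.
\end{proof}

\subsection{Structure constants and mirror families}
\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_B}]
By Lemmas \ref{lem_family} and \ref{lem_fiber} we may assume that $(X,D)$ is separated. Since $\vartheta_0$ is the unit on both sides, we may also assume that $m_1,m_2\neq0$. By \S\ref{sec_constants} and Lemma \ref{lem_flat}, $N^a_{m_1m_2m_3}$ vanishes unless $m_3=m_1+m_2+v(a)$, and in that case it equals
\[\sum_{b+b'=a}\theta^\can_{m_1,b}(p)\,\theta^\can_{m_2,b'}(p)\]
for general $p$ sufficiently close to $m_3$. By Theorem \ref{thm_comparison} we can replace $\theta^\can$ by $\theta^\cl$. The sum is then zero if $a\notin\NN^I$, and is $\alpha(\nu m_1,\nu m_2;a)$ otherwise.
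\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The functions \eqref{eq_thetaC} are congruent to $z^m$ modulo the $t_i$, so they form a topological basis of $\kk[M][\![\NN^I]\!]$. By \eqref{eq_F} and Theorem \ref{thm_B}, their structure constants are those of \eqref{eq_product}. Hence \eqref{eq_product} defines a topological $\kk[\![\NN^I]\!]$-algebra, and $\vartheta_m\mapsto\vartheta^C_m$ identifies it with $\kk[M][\![\NN^I]\!]$.

In the dual cluster variety with principal coefficients, the chart $\Spec\kk[M][\NN^I]$ of the initial seed is open and contains the whole fiber over the origin, which is the torus $\Spec\kk[M]$. For this see \cite[\S5]{GHKK} for $\cA_\prin$ and \cite{BFMN} for $\cX_\prin$. The completion along that fiber is therefore $\Spf\kk[M][\![\NN^I]\!]$, and we have the required isomorphism. It is unique because it is prescribed on a topological basis.
\end{proof}

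\begin{remark}
Theorem \ref{thm_B} also contains the enumerative interpretation of cluster structure constants in \cite[\S5.4]{AB}. When the $n_i$ are primitive, as in case \eqref{eq_X}, a class $\beta$ is determined by \eqref{eq_contact} and $a(\beta)$. Each nonzero $N^\beta_{m_1m_2m_3}$ is then itself a cluster structure constant, and has $\beta\cdot\cE_i\geq0$ for all $i$.
\end{remark}

\end{document}
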